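# Quasisymmetrically equivalent horizontal carpets are bi-Lipschitz equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Käenmäki, Ojala and Rossi proved that quasisymmetric maps between horizontal self-affine carpets are quasi-Lipschitz. We prove that two such carpets are quasisymmetrically equivalent if and only if they are bi-Lipschitz equivalent. An individual quasisymmetric map distorts distances by at most a power of a logarithm, and every power occurs. For a class of carpets that includes Bedford–McMullen carpets, every quasisymmetric map is bi-Lipschitz. Finally, for almost every system in an open family, the quasisymmetry group of the attractor is exactly a Higman–Thompson group.

## 1. Introduction

A homeomorphism $f$ between metric spaces is *$\eta$-quasisymmetric*, where $\eta$ is a homeomorphism of $[0,\infty)$, if
$$\frac{d(fp,fq)}{d(fp,fq')}\le\eta\Big(\frac{d(p,q)}{d(p,q')}\Big)\qquad\text{whenever }p\ne q'.$$

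In this paper a *carpet* is the attractor $E\subset\mathbb R^2$ of $N\ge2$ maps $\varphi_i(x,y)=(S_ix,T_iy)$ with the following properties:

- $S_i$ and $T_i$ are affine, with slopes of absolute value $a_i$ and $b_i$, where $0<b_i<a_i<1$;
- the sets $\varphi_i(E)$ are pairwise disjoint;
- the projection of $E$ to the $x$-axis is a nondegenerate interval $I$.

The intervals $I_i=S_i(I)$ cover $I$. Let $D$ be the union of the sets $I_k\cap I_l$ with $k\neq l$. Let $O\subset D$ be the union of those that have positive length. We call $E$

- *overlapping* if $O\ne\emptyset$, or equivalently $\sum a_i>1$;
- *properly overlapping* if $O=D\neq\emptyset$;
- *horizontal* if $D=I$.

The last class is the one defined in [KOR]. Since $O$ is closed and $D\setminus O$ is finite, a horizontal carpet has $O=I$. So each class contains the next.

### Previous results

Käenmäki, Ojala and Rossi [KOR] proved that a quasisymmetric map between horizontal carpets is *quasi-Lipschitz*:
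$$|fp-fq|=|p-q|^{1+o(1)}\quad\text{uniformly as }|p-q|\to0.$$
They deduced that the two carpets have the same Hausdorff and box dimensions. Their proof applies a theorem of Le Donne and Xie [LX] to weak tangents and states no rate. To my knowledge, this remains the strongest rigidity theorem for these sets. Their second theorem, on conformal Assouad dimension, was extended in [BKR] and is not our subject.

Bi-Lipschitz equivalence of Bedford–McMullen carpets has been studied separately; see [RYZ, YZ, BK]. Strong quasisymmetric rigidity is known for connected Sierpiński carpets [BM, WW]. Our carpets are Cantor sets, where flexibility is common: all strongly separated self-similar sets are quasisymmetrically equivalent [WWZ].

### New results

**Theorem A.** *Let $f:E\to F$ be an $\eta$-quasisymmetric homeomorphism between horizontal carpets.*

1. *$E$ and $F$ are bi-Lipschitz equivalent. In fact, $f$ is a uniform limit of bi-Lipschitz homeomorphisms $E\to F$.*
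2. *There are $C,\gamma>0$, depending only on $\eta,E,F$, such that for $r=|p-q|>0$,*
$$C^{-1}\,r\,\big(\log(2+1/r)\big)^{-\gamma}\le|fp-fq|\le C\,r\,\big(\log(2+1/r)\big)^{\gamma}.$$
3. *The estimate in (2) is sharp. There is a horizontal carpet $E_0$ such that, for every $\gamma>0$, some quasisymmetric $f:E_0\to E_0$ and some $p\in E_0$ satisfy*
$$|fp-fq|\asymp r\big(\log(2+1/r)\big)^\gamma\quad\text{for all }q\ne p.$$

So the quasisymmetric and bi-Lipschitz classifications coincide, although quasisymmetric maps need not be Lipschitz. The remaining theorems go beyond the class of [KOR].

**Theorem B.** *Let $E$ and $F$ be overlapping carpets whose ratios satisfy $b_i=a_i^{\theta}$ and $b'_j=(a'_j)^{\theta'}$ for all $i,j$. Then every quasisymmetric homeomorphism $E\to F$ is bi-Lipschitz. If one exists, then $\theta=\theta'$.*

This applies to all strongly separated, non-self-similar Bedford–McMullen carpets that have no empty column and have at least two rectangles in some column.

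**Theorem C.** *Let $E$ and $F$ be quasisymmetrically equivalent, properly overlapping carpets. Then $E$ is bi-Lipschitz equivalent to a clopen subset of $F$, and*
$$\Big\{(s,t)\in\mathbb R^2:\sum_i a_i^sb_i^t=1\Big\}=\Big\{(s,t)\in\mathbb R^2:\sum_j (a'_j)^s(b'_j)^t=1\Big\}.$$

For a word $u=u_1\cdots u_n$ write $\varphi_u=\varphi_{u_1}\circ\dots\circ\varphi_{u_n}$. The Higman–Thompson group $V_N$ consists of the homeomorphisms of $E$ that have the form $\varphi_v\circ\varphi_u^{-1}$ on each piece $\varphi_u(E)$ of some finite partition of $E$. The group $V_2$ is Thompson's group $V$.

**Theorem D.** *Let $E$ be a carpet with $S_i(x)=a_ix+(1-a_i)z_i$ for $0\le i<N$, where $z_0=0$, $z_1=1$, and $0<z_i<1$ for $i\geq2$. Suppose that*
$$a_0^2+a_1>1,\qquad a_0+a_1^2>1,$$
*and that $a_0,\dots,a_{N-1},z_2,\dots,z_{N-1}$ are algebraically independent over $\mathbb Q$. Then the group of quasisymmetric self-homeomorphisms of $E$ is exactly $V_N$. In particular, it is countable and all its elements are locally affine.*

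After normalising the $x$-coordinate, these hypotheses hold almost everywhere in a nonempty open set of diagonal systems. For an explicit example, take
$$(a_0x,\ y/3),\qquad (a_1x+1-a_1,\ (y+2)/3),\qquad a_0=e^{-1/4},\quad a_1=e^{-\sqrt2/4}.$$
The two ratios are algebraically independent by the Lindemann–Weierstrass theorem, so the attractor has quasisymmetry group $V$. Funar and Neretin [FN] obtained Thompson groups from $C^1$ diffeomorphisms of self-similar Cantor sets. Theorem D assumes no smoothness.

The proofs are self-contained, but three ideas are borrowed. The counting argument in Lemma 2 is a finite-scale version of one in [LX]. Lemma 5 is a standard device from Lipschitz equivalence [FM]. Step 2 of Section 7 is modelled on the measure-linearity argument of [CP].

## 2. The symbolic model

Normalise $I=[0,1]$. Let $\Sigma$ be the space of infinite words coding $E$, and let $x(p)$ be the abscissa of the point coded by $p$. For a finite word $u$, let $[u]$ be its cylinder. Define $S_u,a_u,b_u$ by composition and multiplication, and put
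$$I_u=S_u(I)=x([u]),\qquad O_u=S_u(O),\qquad \kappa_u=b_u/a_u .$$
Write $p\wedge q$ for the longest common prefix of $p$ and $q$, and $p|n$ for the prefix of $p$ of length $n$. Then
$$b(p,q)=b_{p\wedge q},\qquad \kappa(p,q)=\kappa_{p\wedge q}$$
are ultrametrics. Unless stated otherwise, $\Sigma$ carries the metric
$$d(p,q)=\max\{|x(p)-x(q)|,\ b(p,q)\}.$$
In this metric $\operatorname{diam}[u]=a_u$.

The coding map $(\Sigma,d)\to E$ is bi-Lipschitz. Indeed, the ordinates of the points coded by $p$ and $q$ differ by at most $b(p,q)\operatorname{diam}E$. Their distance is at least $b(p,q)\min_{k\ne l}\operatorname{dist}(\varphi_kE,\varphi_lE)$.

We use the same notation in the coding space $\Sigma'$ of $F$. We regard $f$ as an $\eta$-quasisymmetric map $\Sigma\to\Sigma'$, after adjusting $\eta$. Constants in $\lesssim$ and $\asymp$ depend only on $\eta,E,F$ and on the constants in the relevant hypotheses. For $0<r\le1$ put
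$$\rho(p,r)=\max_{d(p,q)\le r}d(fp,fq),\qquad \lambda(p,r)=\frac{\rho(p,r)}r,\qquad \lambda_u=\frac{\operatorname{diam}f[u]}{a_u}.$$

The largest cylinder containing $p$ with diameter at most $r$ contains a point $q_r$ with $r\lesssim d(p,q_r)\le r$. By quasisymmetry, $\rho(p,r)\asymp d(fp,fq_r)$. Applying the quasisymmetry of $f$ and $f^{-1}$ to the triple $p,q,q_r$ gives (Q1) below. The triangle inequality then gives (Q2).

**(Q1)** We have $d(p,q)\lesssim r$ if and only if $d(fp,fq)\lesssim\rho(p,r)$, and likewise for $\gtrsim$. Along any sequence of triples $(p,q,r)$, we have $d(p,q)/r\to0$ if and only if $d(fp,fq)/\rho(p,r)\to0$.

**(Q2)** If $d(p,q)\lesssim r\asymp s$, then $\rho(p,r)\asymp\rho(q,s)$.

In particular,
$$\frac{d(fp,fq)}{d(p,q)}\asymp\lambda(p,d(p,q)),\qquad \lambda(p,1)\asymp1,\qquad \lambda(p,a_u)\asymp\lambda_u\quad(p\in[u]).\tag{1}$$

## 3. Parallel cylinders

In this section $E$ and $F$ are arbitrary carpets. We first show that vertical pairs of points have roughly vertical images.

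**Lemma 1.** *There is $K$ such that $d(fp,fq)\le K\,b(fp,fq)$ whenever $x(p)=x(q)$.*

*Proof.* Assume $p\ne q$. Put $r=d(p,q)=b(p,q)$ and $v=fp\wedge fq$. Since $x([v])$ is an interval, there is a chain $fp=y_0,\dots,y_n=fq$ in $[v]$ with monotone abscissas and $d(y_j,y_{j+1})\le b_v$. All its points satisfy $d(fp,y_j)\le d(fp,fq)$. By (Q1), the points $p_j=f^{-1}y_j$ satisfy $d(p,p_j)\lesssim r$.

Since $b$ is an ultrametric, some $j$ has $d(p_j,p_{j+1})\ge b(p_j,p_{j+1})\ge r$. By (Q1) and (Q2),
$$b_v\ge d(y_j,y_{j+1})\gtrsim\rho(p_j,r)\asymp\rho(p,r)\ge d(fp,fq).\qquad\square$$

The next lemma is the main estimate. One constant controls all scales between the height and the width of a cylinder.

**Lemma 2.** *Let $p\in[u]$ and $x(p)\in O_u$.*

(a) *$\lambda(p,r)\asymp\lambda_u$ for all $b_u\le r\le a_u$.*

(b) *If $v$ is a prefix of $fp$ with $b_v\asymp\rho(p,b_u)$, then $\kappa_v\lesssim\kappa_u$.*

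*Proof.* Fix $m\geq1$ such that $\varepsilon=(\max_i b_i)^m$ satisfies $K\eta(\varepsilon)<1$. Consider the intervals $I_w\cap I_{w'}$, where $|w|=|w'|=m$ and $w,w'$ have different first letters. These cover $O$. Those of positive length cover all but finitely many points of $O$, and hence all of $O$.

So for some such $w,w'$, the interval $J=I_{uw}\cap I_{uw'}$ contains $x(p)$ and has length $|J|\asymp a_u$. For each $t\in J$ choose $p_t\in[uw]$ and $q_t\in[uw']$ with abscissa $t$. Then $d(p_t,q_t)=b_u$.

*The word $fp_t\wedge fq_t$ does not depend on $t$.* If $|s-t|\le\varepsilon b_u$, then $d(p_s,p_t)\le\varepsilon b_u$. By Lemma 1,
$$b(fp_s,fp_t)\le\eta(\varepsilon)\,d(fp_t,fq_t)<b(fp_t,fq_t).$$
Similarly $b(fq_s,fq_t)<b(fp_t,fq_t)$. Hence $fp_s\wedge fq_s=fp_t\wedge fq_t$. Since $J$ is connected, this is a single word $v^*$ for all $t\in J$.

Lemma 1 now gives
$$\rho(p_t,b_u)\asymp b_{v^*}\qquad(t\in J).\tag{2}$$
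Put $\lambda^*=b_{v^*}/b_u$. Since $d(p,p_{x(p)})\le b_u$, we also have $\lambda(p,b_u)\asymp\lambda^*$.

*Proof of (a).* Suppose $b_u\le r\le|J|$, and let $n=\lfloor r/b_u\rfloor$. Choose $t_0<\dots<t_n$, spaced $b_u$ apart, in a subinterval of $J$ of length $r$ containing $x(p)$. Let $Y=\{fp_{t_j}:0\le j\le n\}\subset[v^*]$.

The points $p_{t_j}$ lie within distance $r$ of $p$ and form a set of diameter at least $r/2$. Therefore $\operatorname{diam}Y\asymp\rho(p,r)$.

By (2) and (Q1), consecutive points of $Y$ are at distance $\lesssim b_{v^*}$. So $\operatorname{diam}Y\lesssim nb_{v^*}$.

For the same reason, any two points of $Y$ are at distance at least $cb_{v^*}$, where $c>0$ is a constant. Partition $[v^*]$ into boundedly many cylinders of $b$-diameter less than $cb_{v^*}$. In each of them, the points of $Y$ have $cb_{v^*}$-separated abscissas. Thus
$$n\lesssim1+\operatorname{diam}Y/b_{v^*}\lesssim \operatorname{diam}Y/b_{v^*}.$$

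We conclude that $\rho(p,r)\asymp nb_{v^*}\asymp\lambda^*r$. Hence $\lambda(p,r)\asymp\lambda^*$ for $b_u\le r\le\max\{b_u,|J|\}$. The upper endpoint is comparable to $a_u$, so (Q2) and (1) give (a).

*Proof of (b).* If $|J|\geq b_u$, taking $r=|J|$ above gives $a_{v^*}\ge\operatorname{diam}Y\gtrsim\lambda^*a_u$. If $|J|<b_u$, then $a_{v^*}\ge b_{v^*}=\lambda^*b_u\gtrsim\lambda^*a_u$. In both cases $\kappa_{v^*}\lesssim\kappa_u$.

Finally, $b_v\asymp b_{v^*}$ and
$$\operatorname{dist}([v],[v^*])\le d(fp,fp_{x(p)})\lesssim b_{v^*}.$$
Hence $b_{v\wedge v^*}\asymp b_{v^*}$. So both $v$ and $v^*$ extend $v\wedge v^*$ by boundedly many letters, and $\kappa_v\asymp\kappa_{v^*}$. $\square$

## 4. Distortion estimates

**Lemma 3.** *Let $\ell\ge1$, and suppose $x(p)\in O_{p|n\ell}$ for every $n\ge0$. Then*
$$|\log\lambda(p,r)|\le C_\ell\big(1+\log\log(e/r)\big)\qquad(0<r\le1).$$

*Proof.* Let $\vartheta=\min_i\log b_i/\log a_i>1$. Given $r$, take the shortest prefix $u=p|n\ell$ with $a_u\le r$. Then $a_u\asymp_\ell r$ and $b_u\le r^\vartheta$. By Lemma 2(a) and (Q2),
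$$\lambda(p,s)\asymp_\ell\lambda(p,r)\qquad\text{for } r^\vartheta\le s\le r .$$
Apply this successively to $r_j=\exp(-\vartheta^j)$, starting from $\lambda(p,r_0)\asymp1$. Scale $r$ is reached after $O(1+\log\log(e/r))$ steps. $\square$

**Proof of Theorem A(2).** Here $O=I$, so Lemma 3 applies to every $p$ with $\ell=1$. Combine it with (1). $\square$

**Proof of Theorem B.** Put $\alpha=1-1/\theta$ and $\alpha'=1-1/\theta'$. Then $\kappa_u=b_u^\alpha$ in $\Sigma$ and $\kappa_v=b_v^{\alpha'}$ in $\Sigma'$.

Given any word $u$, choose $p\in[u]$ with $x(p)\in O_u$. Choose a prefix $v$ of $fp$ with $b_v\asymp\rho(p,b_u)$. Lemma 2 gives $b_v\asymp\lambda_ub_u$ and $b_v^{\alpha'}\lesssim b_u^\alpha$. Therefore
$$\lambda_u\lesssim b_u^{\alpha/\alpha'-1}\qquad\text{for every }u.\tag{3}$$

Choose a nonempty word $w$ with $I_w\subset O$. Lemma 3 applies to $p=w^\infty$ and shows that $\lambda_{w^n}$ decays at most polynomially in $n$. By (3), this forces $\alpha\le\alpha'$. The same argument for $f^{-1}$ gives $\alpha=\alpha'$.

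Now (3) says that $\lambda_u\lesssim1$ for all $u$. Every $p$ has a prefix $u$ with $a_u$ comparable to any given $r\in(0,1]$. So $\lambda(p,r)\lesssim1$, and $f$ is Lipschitz. By symmetry, so is $f^{-1}$. $\square$

## 5. Blow-ups and bi-Lipschitz equivalence

In this section $E$ and $F$ are properly overlapping. For an injection $h:\Sigma\to\Sigma'$, let $v_h(u)$ be the longest word $v$ with $h[u]\subset[v]$. Write $v(u)=v_f(u)$.

**Lemma 4.** *The map $f$ is bi-Lipschitz for the ultrametrics $\kappa$.*

*Proof.* Fix $u$ and let $v=v(u)$. As $k$ ranges over the letters, the compact sets $x([u]\cap f^{-1}[vk])$ cover the interval $I_u$. At least two of them are nonempty, so two of them meet. Thus there are $p,q\in[u]$ with $x(p)=x(q)$ and $fp\wedge fq=v$.

The word $u'=p\wedge q$ extends $u$, and $x(p)\in S_{u'}(D)=O_{u'}$. By Lemma 1,
$$b_v\asymp d(fp,fq)\asymp\rho(p,b_{u'}).$$
Lemma 2(b) gives $\kappa_v\lesssim\kappa_{u'}\le\kappa_u$. So $f$ is Lipschitz for $\kappa$. The same argument applies to $f^{-1}$. $\square$

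**Lemma 5.** *Let $h:\Sigma\to\Sigma'$ be bi-Lipschitz for $\kappa$, with clopen image. There is $M$ such that, for every word $u$ and $v=v_h(u)$:*

- *$\kappa_v\asymp\kappa_u$;*
- *$h[u]$ and the sets $h[uk]$, for letters $k$, are unions of cylinders $[vw]$ with $|w|=M$.*

*In particular, $\operatorname{diam}h[u]\asymp\operatorname{diam}x(h[u])\asymp a_v$. The constants may depend on $h$.*

*Proof.* The $\kappa$-diameters of $[u]$ and $h[u]$ are $\kappa_u$ and $\kappa_v$. This gives the first claim. Since $h(\Sigma)$ is clopen, the $\kappa$-distance from $h[uk]$ to its complement in $\Sigma'$ is $\gtrsim\kappa_u\asymp\kappa_v$. So for a large fixed $M$, any cylinder $[vw]$ with $|w|=M$ that meets $h[uk]$ is contained in it. $\square$

Define $f_u:\Sigma\to\Sigma'$ by
$$f(up)=v(u)f_u(p).$$
By Lemmas 4 and 5, the maps $f_u$ are uniformly bi-Lipschitz for $\kappa$, and their images belong to a **finite** family of clopen sets.

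By the Arzelà–Ascoli theorem, every sequence $(u_n)$ with $|u_n|\to\infty$ has a subsequence along which the maps $f_{u_n}$ have a common image $U$ and converge uniformly. We call such a limit $h$ a *blow-up* of $f$. It is bi-Lipschitz for $\kappa$, and $h(\Sigma)=U$ by compactness.

**Lemma 6.** *Let $h$ be a blow-up of $f$.*

(a) *There is a continuous injection $g:I\to I$ with $x\circ h=g\circ x$. It is bi-Lipschitz on $O_w$ for each word $w$.*

(b) *If $I_w\subset O$, then $h$ is bi-Lipschitz on $[w]$ for the metrics $d$. Moreover, $a_{v_h(u)}\asymp a_u$ and $b_{v_h(u)}\asymp b_u$ for all $u$ extending $w$.*

*Proof.* (a) Let $u=u_n$ run through the sequence defining $h$, and let $v=v(u)$. Since $\kappa_v\asymp\kappa_u\to0$,
$$\frac{d(up,uq)}{a_u}\to|x(p)-x(q)|,\qquad \frac{d(f(up),f(uq))}{a_v}\to|x(hp)-x(hq)|.\tag{4}$$
By Lemma 5 and (1), $a_v\asymp\lambda_ua_u\asymp\rho(up,a_u)$. So by (Q1), one limit in (4) vanishes if and only if the other does. Hence $g$ is well defined and injective. It is continuous because $x:\Sigma\to I$ is a quotient map.

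Let $s\ne t$ lie in $O_w$, and choose $p,q\in[w]$ with abscissas $s,t$. Then $x(up)\in O_{uw}$. For large $n$, the distance $d(up,uq)=a_u|s-t|$ lies in $[b_{uw},a_{uw}]$. By Lemma 2(a) and (Q2),
$$d(f(up),f(uq))\asymp\lambda_{uw}a_u|s-t|\asymp_w\lambda_ua_u|s-t|\asymp a_v|s-t|.$$
Now (4) gives $|g(s)-g(t)|\asymp_w|s-t|$.

(b) Let $u$ extend $w$, and let $v=v_h(u)$. By Lemma 5 and part (a),
$$a_v\asymp|g(I_u)|\asymp a_u,\qquad b_v=a_v\kappa_v\asymp a_u\kappa_u=b_u.$$
If $p\wedge q=u$, then $hp\wedge hq$ extends $v$, and $\kappa(hp,hq)\asymp\kappa_u\asymp\kappa_v$. So it extends $v$ by boundedly many letters. Hence $b(hp,hq)\asymp b_v\asymp b(p,q)$. Part (a) gives $|x(hp)-x(hq)|\asymp|x(p)-x(q)|$. $\square$

**Proof of Theorem A(1).** Since $O=I$, Lemma 6(b) applies with $w$ empty. So every blow-up is bi-Lipschitz on $(\Sigma,d)$.

There are only finitely many sets $f_u(\Sigma)$. Hence, for large $n$, each set $f_u(\Sigma)$ with $|u|=n$ equals $f_{u'}(\Sigma)$ for infinitely many words $u'$. It is therefore the image of some blow-up $h_u$. Define
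$$H_n(up)=v(u)h_u(p)\qquad(|u|=n).$$
Then $H_n$ maps $[u]$ onto $f[u]$ and is bi-Lipschitz on $[u]$. The sets $[u]$ and the sets $f[u]$ form finite partitions of $\Sigma$ and $\Sigma'$ into compact sets. So $H_n:\Sigma\to\Sigma'$ is a bi-Lipschitz bijection. Finally,
$$\sup_p d(H_np,fp)\le\max_{|u|=n}\operatorname{diam}f[u]\to0.\qquad\square$$

**Proof of Theorem C.** Take a blow-up $h$ and a word $w$ with $I_w\subset O$. By Lemma 6(b), $p\mapsto h(wp)$ is a bi-Lipschitz map of $\Sigma$ onto the clopen set $h[w]$.

Suppose $\sum_i a_i^sb_i^t=1$, and put $W=\sum_j(a'_j)^s(b'_j)^t$. For each $u$ of length $n$ extending $w$, partition $h[u]$ into boundedly many cylinders as in Lemma 5. This gives a partition $\mathcal P_n$ of $h[w]$, whose shortest word has length tending to infinity. By Lemma 6(b),
$$\sum_{[v]\in\mathcal P_n}a_v^sb_v^t\asymp\sum_ua_u^sb_u^t=a_w^sb_w^t,$$
with constants independent of $n$.

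On the other hand, $\sum_{[v]\in\mathcal P_n}W^{-|v|}a_v^sb_v^t$ is the measure of $h[w]$ under the Bernoulli measure with weights $(a'_j)^s(b'_j)^t/W$. This number is positive and independent of $n$. Hence $W=1$. The reverse inclusion follows by symmetry. $\square$

## 6. Sharpness: proof of Theorem A(3)

Let $S_1x=x/3$ and $S_2x=(2x+1)/3$, so that $a_1=1/3$ and $a_2=2/3$. Place two rectangles of height $a_j/3$ over $S_j[0,1]$ for $j=1,2$. The four heights add up to $2/3$, so the rectangles can be placed disjointly in the unit square. This defines a horizontal carpet $E_0$.

Its coding space is $\Omega\times\{0,1\}^{\mathbb N}$, where $\Omega=\{1,2\}^{\mathbb N}$ records the columns. For $p=(\omega,\tau)$ and $n=|p\wedge q|$ we have
$$x(p)=x(\omega),\qquad b(p,q)=3^{-n}a_{\omega|n}.$$
Fix $\gamma>0$ and put $\Phi(r)=(\log(e/r))^\gamma$. Constants in this section depend on $\gamma$.

**The map.** Let $T:\Omega\to\Omega$ be the homeomorphism given by the prefix replacements
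$$111\mapsto11,\quad112\mapsto121,\quad121\mapsto122,\quad122\mapsto21,\quad2\mapsto22 .$$
It preserves the lexicographic order.

Put $n_j=3(j+\lfloor2^{j/\gamma}\rfloor-1)$. Then $0=n_0<n_1<\cdots$ and $1+n_j\asymp2^{j/\gamma}$. Let $\omega^*=(121)^\infty$. Obtain $\omega^{**}$ from $\omega^*$ by changing the block $121$ that follows position $n_j$ into $122$, for every $j\ge0$. Set $u_j=\omega^*|n_j$ and $v_j=\omega^{**}|n_j$, so that $a_{v_j}=2^ja_{u_j}$.

The map $G_j(u_j\xi)=v_jT(\xi)$ is an order-preserving homeomorphism $[u_j]\to[v_j]$. It sends $[u_{j+1}]$ onto $[v_{j+1}]$. Define
$$G=G_j\ \text{ on }[u_j]\setminus[u_{j+1}],\qquad G(\omega^*)=\omega^{**}.$$
Then $G$ is an order-preserving homeomorphism of $\Omega$, so it induces an increasing homeomorphism $g$ of $[0,1]$. Put
$$f(\omega,\tau)=(G\omega,\tau).$$

Fix $p=(\omega,\tau)$. Let $x^*=x(\omega^*)$, $\ell=|x(\omega)-x^*|$ and $m=|\omega\wedge\omega^*|$. Since $\omega^*$ has no three equal consecutive letters, $\ell\asymp a_{\omega^*|m}$. Hence $\Phi(\ell)\asymp(1+m)^\gamma$, where both sides are infinite if $\omega=\omega^*$. Define
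$$\Psi_p(r)=r\,\Phi(\max\{r,\ell\}),\qquad\Psi_p(0)=0.$$

**Horizontal distances.** On $I_{u_j}\setminus I_{u_{j+1}}$ the map $g$ is piecewise affine, with slopes comparable to $2^j$. Thus $g$ is absolutely continuous and $g'(t)\asymp\Phi(|t-x^*|)$ almost everywhere. Integrating, and using $\int_0^r\Phi\asymp r\Phi(r)$, we get
$$|x(fp)-x(fq)|\asymp\Psi_p(|x(p)-x(q)|).\tag{5}$$

**Vertical distances.** Let $\omega'\neq\omega$, and take the largest $j$ with $\omega,\omega'\in[u_j]$. At most one of the two lies in $[u_{j+1}]$, so $G\omega\wedge G\omega'=G_j\omega\wedge G_j\omega'$. The map $T$ changes lengths of common prefixes by a bounded amount. Hence so do $G$ and $f$.

Let $q\ne p$ and $n=|p\wedge q|$. Now choose $j$ with $n_j\le\min\{n,m\}<n_{j+1}$. Then $(G\omega)|n=(G_j\omega)|n$, and so
$$\frac{b(fp,fq)}{b(p,q)}\asymp\frac{a_{(G\omega)|n}}{a_{\omega|n}}\asymp2^j\asymp(1+\min\{n,m\})^\gamma .$$
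Since $\Phi(b(p,q))\asymp(1+n)^\gamma$ and $\Phi$ is decreasing, this says that
$$b(fp,fq)\asymp\Psi_p(b(p,q)).\tag{6}$$

**Conclusion.** For $0<s\le r\le1$,
$$\frac sr\le\frac{\Psi_p(s)}{\Psi_p(r)}\le\frac sr\Big(1+\log\frac rs\Big)^\gamma\lesssim\Big(\frac sr\Big)^{1/2}.\tag{7}$$
By (5)–(7), $d(fp,fq)\asymp\Psi_p(d(p,q))$. By (7) again, $f$ is quasisymmetric with $\eta(t)=C\max\{t,\sqrt t\}$. If $\omega=\omega^*$, then $\ell=0$ and $d(fp,fq)\asymp d(p,q)\,\Phi(d(p,q))$, as required. $\square$

## 7. Proof of Theorem D

Elements of $V_N$ are bi-Lipschitz, and hence quasisymmetric. Conversely, let $f:\Sigma\to\Sigma$ be quasisymmetric.

We have $I=[0,1]$, and $I_0\cap I_1=[1-a_1,a_0]$ has positive length. Algebraic independence excludes $S_k(1)=S_l(0)$ for $k\ne l$. So $E$ is properly overlapping, and Section 5 applies.

Call $h:\Sigma\to\Sigma$ *fibred over $g$* if it is bi-Lipschitz for $\kappa$, has clopen image, and satisfies $x\circ h=g\circ x$ for a continuous injection $g$. Blow-ups are fibred. If $h$ is fibred over $g$, then $p\mapsto h(up)$ is fibred over $g\circ S_u$.

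**Step 1. If $h$ is fibred over an affine map $g$, then $h(p)=wp$ for some word $w$.**

The points $0$ and $1$ of $I$ have the unique codings $0^\infty$ and $1^\infty$. Let $c=0$ if $g$ is increasing, and $c=1$ otherwise.

If $p=u0^\infty$, then $p$ minimises $x$ on $[u]$. So $hp$ minimises $x$ (if $c=0$) or maximises $x$ (if $c=1$) on the clopen set $h[u]$. Hence $hp$ ends in $c^\infty$.

Put $o=0^\infty$ and $o'=10^\infty$. Since $g$ is affine and $x(o')=1-a_1$,
$$(1-a_1)\big(x(hp)-x(ho)\big)=\big(x(ho')-x(ho)\big)\,x(p).$$
When $p$ ends in $0^\infty$, both sides are integer polynomials in the parameters. By algebraic independence, they are equal as polynomials.

Replace every $a_i$ by a single indeterminate $X$. For a word $q$ ending in $0^\infty$ or $1^\infty$, this turns $x(q)$ into $(1-X)P(q)$, where
$$P(q)=\sum_{n\ge0}z_{q_{n+1}}X^n$$
is a formal power series. We obtain
$$P(hp)=Q+R\cdot P(p)\qquad\text{for all }p\text{ ending in }0^\infty,\tag{8}$$
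where $Q=P(ho)$ and $R=P(ho')-P(ho)$. The coefficients $Q_n$ of $Q$ equal $c$ for large $n$, and $R$ is a nonzero polynomial. All coefficients of the left side of (8) lie in $Z=\{z_0,\dots,z_{N-1}\}$.

Taking $P(p)=X^n$ with $n$ large shows that the coefficients of $R$ lie in $Z-c$. Suppose that $R_i$ and $R_j$ are nonzero, with $i<j$. Taking $P(p)=X^n+X^{n+j-i}$ shows that $R_i+R_j\in Z-c$. But $1,z_2,\dots,z_{N-1}$ are linearly independent over $\mathbb Q$, so no sum of two nonzero elements of $Z-c$ lies in $Z-c$. Hence $R=\zeta X^k$ for some $k\geq 0$ and $\zeta\ne0$.

Taking $P(p)=z_iX^n$ now gives $Q_{n+k}+\zeta Z\subset Z$ for every $n\ge0$. The two sets have the same cardinality, so they are equal. Summing their elements shows that $Q_{n+k}$ is independent of $n$. By (8) and continuity, there are a word $w$ and a permutation $\pi$ of the letters with
$$h(p)=w\,\pi(p_1)\pi(p_2)\cdots\qquad\text{for all }p.$$
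Comparing the lengths of $I_{i^n}$ and its image gives $|g'|a_i^n=a_wa_{\pi(i)}^n$ for all $n$. The $a_i$ are distinct, so $\pi$ is the identity.

**Step 2. Let $h$ be fibred over $g$, and let $g$ be bi-Lipschitz on a nondegenerate interval $J$. Then the essential supremum and the essential infimum of $|g'|$ on $J$ are each attained on a nondegenerate subinterval where $g$ is affine.**

Put $\sigma_u=|g(I_u)|/a_u$. By Lemma 5, the ratios $\sigma_{uk}/\sigma_u$, over all words $u$ and letters $k$, form a finite set $\mathcal R$. If $I_u\subset J$, then $\sigma_u$ is the mean of $|g'|$ over $I_u$, since $g$ is monotone.

Let $L>0$ be the essential supremum. Choose $\varepsilon>0$ so small that two numbers in $(L-\varepsilon/\min_i a_i,\,L]$ with ratio in $\mathcal R$ must be equal. Take a small interval $I_u\subset J$ containing a point where $|g'|>L-\varepsilon$, so that $\sigma_u>L-\varepsilon$. Since $L-|g'|\ge0$ almost everywhere on $J$,
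$$0\le a_k(L-\sigma_{uk})\le L-\sigma_u<\varepsilon .$$
Hence $\sigma_{uk}=\sigma_u$ for every letter $k$. By induction, $\sigma_{uw}=\sigma_u$ for every word $w$.

So $|g'|=\sigma_u$ almost everywhere on $I_u$, and $g$ is affine there. As $\varepsilon$ can be taken arbitrarily small, $L$ is the supremum of the absolute slopes of the affine pieces of $g|_J$. The same argument applies to the essential infimum, which is positive.

This approximate form of the claim is all that we prove and all that we use:
$$\operatorname*{ess\,sup}_J|g'|\ \text{ and }\ \operatorname*{ess\,inf}_J|g'|\ \text{ are limits of absolute slopes of affine pieces of }g|_J.\tag{9}$$
The word "attained" in the heading is to be read in this limiting sense.

**Step 3. Every blow-up $h$ of $f$ is fibred over an affine map.**

Let $g$ be as in Lemma 6. The inequalities $a_0^2+a_1>1$ and $a_0+a_1^2>1$ imply that the images of $(1-a_1,a_0)$ under $S_0^n$ and $S_1^n$, $n\ge0$, cover $(0,1)$. So any $t\in(0,1)$ lies in the interior of $I_{w0}\cap I_{w1}$ for some word $w$.

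The interiors of $I_0$ and $I_1$ cover $(0,1)$. We can therefore choose $p\in[w0]$ and $q\in[w1]$ such that $t$ is interior to $I_{p|n}$ and $I_{q|n}$ for every $n$. By continuity, fix $n>|w|$ such that
$$hp'\wedge hq'=hp\wedge hq\qquad\text{for all }p'\in[p|n],\ q'\in[q|n].$$
The interval $J=I_{p|n}\cap I_{q|n}$ is a neighbourhood of $t$ contained in $O_w$. By Lemma 6(a), $g$ is bi-Lipschitz on $J$.

Suppose that $g$ is affine with slope $\sigma$ on a nondegenerate interval $J'\subset J$. Choose extensions $u$ of $p|n$ and $u'$ of $q|n$ with $I_u,I_{u'}\subset J'$. By Step 1, there are words $v,v'$ with $h(u\xi)=v\xi$ and $h(u'\xi)=v'\xi$ for all $\xi$. Hence $\sigma=a_v/a_u$ and
$$a_u\big(S_v(0)-S_{v'}(0)\big)=a_v\big(S_u(0)-S_{u'}(0)\big).\tag{10}$$
This is again a polynomial identity in the parameters.

The part of $S_u(0)-S_{u'}(0)$ of lowest degree in the variables $a_i$ is $a_{u\wedge u'}(z_k-z_l)$, where $k\ne l$ are the letters following $u\wedge u'$ in $u$ and $u'$. The same holds for $v,v'$, since their cylinders are disjoint. Comparing lowest-degree parts in (10) gives $a_ua_{v\wedge v'}=a_va_{u\wedge u'}$. Thus
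$$\sigma=a_{hp\wedge hq}/a_w,$$
which does not depend on $J'$.

By (9), $|g'|$ is almost everywhere constant on $J$, so $g$ is affine on $J$. Hence $g$ is locally affine on $(0,1)$, and therefore affine on $I$.

**Step 4. Conclusion.**

By Steps 1 and 3, every blow-up has the form $p\mapsto wp$. Its image is also the image of some $f_u$. By the maximality of $v(u)$, that image is not contained in a proper cylinder. So $w$ is empty, and every blow-up is the identity.

It follows that $f_u\to\mathrm{id}$ uniformly as $|u|\to\infty$. Choose $n_0$ such that $f_u$ preserves the first two letters of every word whenever $|u|\ge n_0$. Then $v(uk)=v(u)k$ for all such $u$ and all letters $k$. By induction,
$$f(up)=v(u)p\qquad\text{for all }p\in\Sigma\text{ and }|u|=n_0.$$
That is, $f\in V_N$. $\square$

**Remaining questions.** I do not know whether Theorem A(1) holds for all overlapping carpets. The borderline case $\sum a_i=1$ is not treated here.
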